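\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{topsep=3pt, itemsep=2pt, parsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UHP}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mean}[1]{\bigl\langle #1 \bigr\rangle}

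\title{A Term-by-Term Matrix Binomial Theorem,\\ Extensions, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,m}(A,B)$ be the sum of all words with $n$ letters $A$ and $m$ letters $B$. The refined Bessis--Moussa--Villani conjecture proposed that $\tr S_{n,m}(A,B)\le\binom{n+m}{n}\tr(A^nB^m)$ for positive semi-definite $A,B$. This is false, although Kumar and Meka proved that it holds after summing over $n+m=k$. This paper shows that each single term obeys the bound on average over every isospectral class:
\[
\tr S_{n,m}(A,B)\le\binom{n+m}{n}\mean{\tr(A'^{\,n}B^m)}.
\]
The mean is over the Hermitian matrices $A'$ such that $A'+tB$ and $A+tB$ have the same eigenvalues for all $t$; the left side is the same for all of them. The mean is computed by a random matching of the two spectra, obtained by continuing the eigenvalues of $A+tB$ along a Brownian excursion. The gaps in all these inequalities are given by the moments of one positive measure in the plane. Applications include a sharp rearrangement principle for Weyl-ordered traces, a Laplace representation of the mean Golden--Thompson gap, and a new construction of Hein\"avaara's comparison measure for free variables.
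\end{abstract}

\section{Introduction}

For Hermitian matrices $A,B$, the non-commutative binomial expansion reads $(A+B)^k=\sum_{n+m=k}S_{n,m}(A,B)$, where $S_{n,m}(A,B)$ is the sum of the $\binom{n+m}{n}$ words with $n$ letters $A$ and $m$ letters $B$. Our main result compares the trace of each term with its commutative counterpart.

The number $\tr S_{n,m}(A,B)$ is the coefficient of $t^m$ in $\tr((A+tB)^{n+m})$. It is therefore determined by the polynomial
\[
\chi_A(t,\sigma):=\det(\sigma I-A-tB),
\]
while $\tr(A^nB^m)$ in general is not. This suggests averaging the latter over the \emph{isospectral class} $\Iso:=\{A'\text{ Hermitian}\mid\chi_{A'}=\chi_A\}$. For $\varepsilon>0$, the Hermitian $A'$ for which all coefficients of $\chi_{A'}-\chi_A$ have modulus less than $\varepsilon$ form a bounded open set. Let $\nu_\varepsilon$ be normalized Lebesgue measure on this set. The \emph{isospectral mean} of a continuous function $\Phi$ is
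\[
\mean{\Phi(A')}:=\lim_{\varepsilon\to0}\int\Phi(A')\,d\nu_\varepsilon(A'),
\]
whenever the limit exists.

\begin{theorem}[Term-by-term binomial theorem]
\label{thm:main}
Let $A,B$ be $d\times d$ Hermitian matrices. The mean $\mean{\tr(A'^{\,n}B^m)}$ exists for all integers $n,m\ge0$, and when $n$ and $m$ are even,
\begin{equation}
\label{eq:main}
\tr S_{n,m}(A,B)\le\binom{n+m}{n}\mean{\tr(A'^{\,n}B^m)}.
\end{equation}
For positive semi-definite $A,B$, inequality~\eqref{eq:main} holds for all $n,m\ge0$.
\end{theorem}

Equality holds if $\min(n,m)\le1$ or if $A$ and $B$ commute. The mean cannot be dropped: without it, the ratio of the two sides is unbounded already for $d=3$ and $n=m=5$~\cite{ChaLee}. We use the following notation.
\begin{itemize}[nosep]
\item $\Herm^d$ is the space of $d\times d$ Hermitian matrices, $\Herm^d_+$ is the positive semi-definite cone, and $\|\cdot\|_F$ is the Frobenius norm.
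\item $\lambda_1,\dots,\lambda_d$ and $\mu_1,\dots,\mu_d$ are the eigenvalues of $A$ and $B$, and $\spec B$ is the set of distinct $\mu_j$. Put $\Rect:=[\min\lambda_i,\max\lambda_i]\times[\min\mu_j,\max\mu_j]$.
\item The \emph{Weyl trace} $\Weyl$ of the pair $(A,B)$ is the linear functional on real polynomials $F(x,y)$ with $\Weyl[x^ny^m]:=\binom{n+m}{n}^{-1}\tr S_{n,m}(A,B)$; compare~\cite{Anderson}. Subscripts on $F$ denote partial derivatives.
\end{itemize}
Although Theorem~\ref{thm:main} involves a mean, it gives inequalities for a fixed pair. Here is one.

\begin{corollary}
\label{cor:cs}
For all $A,B\in\Herm^d_+$ and $n,m\ge1$,
\[
\tr S_{n,m}(A,B)\le\binom{n+m}{n}\sqrt{\tr(A^{2n-1}B)\,\tr(AB^{2m-1})}.
\]
\end{corollary}
\begin{proof}
An isospectral mean is at most the maximum over the compact set $\Iso\subseteq\Herm^d_+$. For $A'\in\Iso$, apply Cauchy--Schwarz to $A'^{\,n-1/2}B^{1/2}$ and $A'^{\,1/2}B^{m-1/2}$:
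\[
\tr(A'^{\,n}B^m)^2\le\tr(A'^{\,2n-1}B)\,\tr(A'B^{2m-1}).
\]
The two factors on the right are $\Weyl[x^{2n-1}y]$ and $\Weyl[xy^{2m-1}]$, so they are constant on $\Iso$.
\end{proof}

\paragraph{Related Work}
The Bessis--Moussa--Villani (BMV) conjecture~\cite{BMV} is equivalent to $\tr S_{n,m}(A,B)\ge0$ on $\Herm^d_+$~\cite{LiebSeiringer}. Stahl~\cite{Stahl} proved it; see~\cite{Eremenko} for an exposition and~\cite{HeinavaaraTJSM} for a different proof. H\"agele's refinement~\cite{Hagele} asks whether
\[
\tr\exp(n\log A+m\log B)\le\Weyl[x^ny^m]\le\tr(A^nB^m).
\]
Cha and Lee~\cite{ChaLee} disproved the upper bound. Theorem~\ref{thm:main} shows that, for each $n,m$, a counterexample is always compensated by other members of its own isospectral class. The lower bound is not treated here.

Two earlier results replace the failed upper bound. Kumar and Meka~\cite{KumarMeka}, whose paper is the starting point of this one, keep the pair fixed and sum over $n+m=k$. More generally, if $u_i,v_j$ are orthonormal eigenvectors of $A,B$ and $W_{ij}=|u_i^*v_j|^2$, they prove $\tr f(A+B)\le\sum_{i,j}W_{ij}f(\lambda_i+\mu_j)$ whenever $f''$ is convex. Theorem~\ref{thm:general} below replaces $W$ by its isospectral mean and, in exchange, allows every function $F(x,y)$ with $F_{xxyy}\ge0$ in place of $f(x+y)$. The results are complementary: the argument here does not reprove their inequality for the unaveraged $W$.

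Dinh~\cite{Dinh} proposed instead a lower bound, in which one matrix is pinched to the eigenspaces of the other. Dinh, Le and Vuong~\cite{DLV} proved it by representing the pinching defect with a positive planar measure. Lemma~\ref{lem:slice} is their representation. We derive it again because we need the measure on a Riemann surface, and not only its image in the plane.

The closest term-by-term upper bound is due to Hein\"avaara~\cite{HeinavaaraCCM}. For two \emph{freely independent} variables, he constructed a positive planar measure whose moments give the gaps between the classical and free values of all the terms. Kumar and Meka point out that their method does not give this measure or these comparisons. Theorem~\ref{thm:general} constructs such a measure for every pair of Hermitian matrices, and the free case follows in the limit (Section~\ref{sec:free}).

Several tools are borrowed. The surface $\chi_A=0$ is also the setting of Stahl's proof. The flows in Claim~\ref{clm:flow} are the generalized Euler tops of Manakov~\cite{Manakov} and Mishchenko--Fomenko~\cite{MF}. Claim~\ref{clm:harmonic} is modeled on the harmonicity of Lyapunov exponents off the spectrum, as in~\cite{JohnsonMoser}. The idea that averaged overlaps should be a harmonic measure was suggested by Fay's relation between the Szeg\H{o} and Bergman kernels~\cite{Fay}, which is not used in the proofs.

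\paragraph{AI Acknowledgements} This paper was written by Claude, an AI system. The proofs have not been refereed or machine-checked.

\section{Main Proof}
\label{sec:main}

Fix $A,B\in\Herm^d$, and let $\UHP:=\{t\in\C\mid\im t>0\}$. We use two standard facts from analytic perturbation theory~\cite[Chapter~II, \S1 and Theorem~6.1]{Kato}.
\begin{enumerate}[label=(P\arabic*)]
\item Outside a finite set $\Xi\subset\C$, the distinct roots of $\chi_A(t,\cdot)$ are locally holomorphic in $t$, with constant multiplicities. Near $t_0\in\Xi$ they fall into cycles, each given by a function of $z$ that is holomorphic at $z=0$, where $t=t_0+z^\ell$ and $\ell$ is the length of the cycle.
\item (Rellich) If $P,Q\in\Herm^d$ and $t_0\in\R$, then $P+tQ=\sum_k\sigma_k(t)R_k(t)$ on a disc around $t_0$. Here the $\sigma_k$ are distinct holomorphic functions, and the $R_k$ are holomorphic projections that sum to $I$ and annihilate each other. For real $t$, the $\sigma_k$ are real and the $R_k$ are orthogonal projections.
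\end{enumerate}

The proof takes place on the finite covering of $\UHP\setminus\Xi$ given by
\[
X:=\{\xi=(t,\sigma)\mid t\in\UHP\setminus\Xi,\ \chi_A(t,\sigma)=0\}.
\]
Gradients and Laplacians on $X$ are taken in the local coordinate $t$. Sums over sheets and integrals over $X$ count each point with the multiplicity of the root $\sigma$, so there are $d$ sheets in total. Define real functions $a,b$ and a positive measure $\zeta$ on $X$ by
\[
\sigma=a+tb,\qquad d\zeta:=\frac1\pi(\im t)^2\,|\nabla b|^2\,d^2t,
\]
where $d^2t$ is area measure. All these objects depend only on $\chi_A$.

For $A'\in\Iso$ and $\xi=(t,\sigma)\in X$, take the orthogonal projection onto the generalized $\sigma$-eigenspace of $A'+tB$ and divide it by its rank. Call the result $D(\xi,A')$; it is positive semi-definite with trace $1$. The subspace is invariant and carries the single eigenvalue $\sigma$, so $\tr(D(\xi,A')(A'+tB))=\sigma$. Since $t$ is not real,
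\begin{equation}
\label{eq:ab}
a(\xi)=\tr\bigl(D(\xi,A')A'\bigr),\qquad b(\xi)=\tr\bigl(D(\xi,A')B\bigr).
\end{equation}
In particular, $(a,b)$ takes values in $\Rect$.

Apply (P2) to $A+tB$ at $t=0$, and to $B-sA$ at $s=0$, where $s=-1/t$. The sheets near $0$ and near $\infty$ can then be numbered so that, respectively,
\[
\sigma=\lambda_i+O(t)\quad(1\le i\le d),\qquad\qquad \sigma=\mu_jt+\alpha_j+O(1/t)\quad(1\le j\le d).
\]
This defines real numbers $\alpha_j$. For a function $\phi$ on $X$, we write $\phi(0_i)$ and $\phi(\infty_j)$ for its limits along these sheets, when they exist.

The left side of~\eqref{eq:main} can be written as an integral over $X$.

\begin{lemma}[cf.~\cite{DLV}]
\label{lem:slice}
The measure $\zeta$ is finite, and for every polynomial $F$,
\begin{equation}
\label{eq:slice}
\Weyl[F]=\sum_{j=1}^dF(\alpha_j,\mu_j)+\int_XF_{xx}(a,b)\,d\zeta.
\end{equation}
\end{lemma}

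The main step is that the right side of~\eqref{eq:main} has the same form, with the number $b$ replaced by a random eigenvalue of $B$ whose mean is $b$.

\begin{lemma}[Main Technical Lemma]
\label{lem:tech}
There are continuous functions $q_\mu:X\to[0,1]$, indexed by $\mu\in\spec B$, with $\sum_\mu q_\mu=1$ and $\sum_\mu\mu\,q_\mu=b$, such that the following holds. For every $f\in C^2(\R)$ and $g:\spec B\to\R$, the isospectral mean of $\tr(f(A')g(B))$ exists, and
\begin{equation}
\label{eq:tech}
\mean{\tr\bigl(f(A')g(B)\bigr)}=\sum_{j=1}^df(\alpha_j)g(\mu_j)+\int_Xf''(a)\sum_\mu q_\mu\,g(\mu)\,d\zeta.
\end{equation}
\end{lemma}

Given these two formulas, the theorem is Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:slice} and~\ref{lem:tech}]
Take $f(x)=x^n$ and $g(y)=y^m$, and subtract~\eqref{eq:slice} from~\eqref{eq:tech}:
\[
\mean{\tr(A'^{\,n}B^m)}-\Weyl[x^ny^m]=\int_Xf''(a)\Bigl(\sum_\mu q_\mu\,g(\mu)-g\Bigl(\sum_\mu q_\mu\,\mu\Bigr)\Bigr)d\zeta.
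\]
Under either hypothesis, $f$ and $g$ are convex on the respective sides of $\Rect$. Both factors of the integrand are then nonnegative.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:slice} and~\ref{lem:tech}}

Both lemmas rest on one application of Green's formula. Call a function $\phi:X\to\R$ \emph{admissible} if it is bounded and $(\im t)\phi$ is harmonic. For example, $1$ is admissible, and so is $b=\im\sigma/\im t$.

\begin{lemma}
\label{lem:green}
The measure $\zeta$ is finite. If $\phi$ is admissible, then all the limits $\phi(0_i)$ and $\phi(\infty_j)$ exist, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $f\in C^2(\R)$,
\[
\sum_{i=1}^d\phi(0_i)f(\lambda_i)=\sum_{j=1}^d\phi(\infty_j)f(\alpha_j)+\int_X\phi\,f''(a)\,d\zeta.
\]
\item The function $\phi$ is determined by $\phi(\infty_1),\dots,\phi(\infty_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
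Put $\eta:=\im(-1/t)=\im t/|t|^2$, and define
\[
U:=(\im t)\,\phi,\qquad V:=\eta\,f(a).
\]
Both $\eta$ and $\eta a=\im(-\sigma/t)$ are harmonic. Hence $\eta\Delta a+2\nabla\eta\cdot\nabla a=0$, and so $\Delta V=\eta f''(a)|\nabla a|^2$. Since $\sigma$ is holomorphic, $\partial_{\bar t}a+t\,\partial_{\bar t}b=0$, which gives $|\nabla a|=|t|\,|\nabla b|$. Therefore
\begin{equation}
\label{eq:div}
\operatorname{div}(U\nabla V-V\nabla U)=U\Delta V=\phi\,f''(a)\,(\im t)^2|\nabla b|^2.
\end{equation}
Let $J$ be the sum of $U\nabla V-V\nabla U$ over the sheets, a single-valued vector field on $\UHP\setminus\Xi$. Let $\Omega_\delta$ be the half-annulus $\{t\in\UHP\mid\delta<|t|<1/\delta\}$ with the closed $\delta$-discs around the points of $\Xi\cap\UHP$ removed. We compute the outward flux of $J$ through each part of $\partial\Omega_\delta$ as $\delta\to0$. Write $t=re^{\ii\theta}$.

\emph{The real segments.} Near any real point, each branch $\sigma$ is a power series with real coefficients, by (P2). So $b=\im\sigma/\im t$ and $a=\sigma-tb$ extend real-analytically across the axis. Since $|U|\le C\im t$, odd reflection extends $U$ harmonically, and then $\phi=U/\im t$ is also real-analytic there. Thus $J$ is $C^1$ up to the real segments. Both $U$ and $V$ vanish on them, so the flux is zero.

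\emph{The points of $\Xi\cap\UHP$.} On each cycle use the coordinate $z$ of (P1). The function $U$ is bounded and harmonic on a punctured $z$-disc, so it extends harmonically to $z=0$. The function $V$ is $C^2$ in $z$. Flux is invariant under conformal changes of coordinate, so the flux through the small circle tends to zero.

\emph{The point $0$.} By the discussion of real points, $\phi(0_i)$ exists, and $\phi$ and $a$ are real-analytic at $0$ on sheet $i$, with $a(0_i)=\lambda_i$. Since $\im t=r\sin\theta$ and $\eta=r^{-1}\sin\theta$,
\[
r\,(U\partial_rV-V\partial_rU)=-2\phi(0_i)f(\lambda_i)\sin^2\theta+O(r).
\]
The outward normal is $-\partial_r$. So the flux tends to $\pi\sum_i\phi(0_i)f(\lambda_i)$.

\emph{The point $\infty$.} Work on sheet $j$ with the coordinate $s=-1/t$. The function $-\sigma/t=-\mu_j+\alpha_js+O(s^2)$ is a real power series. So $a=\im(-\sigma/t)/\im s$ is real-analytic at $s=0$, with value $\alpha_j$. Odd reflection extends $U$ to a harmonic function on a punctured $s$-disc, with $|U|\le C/|s|$. Its Fourier expansion then shows that
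\begin{equation}
\label{eq:infty}
U=c_j\im t+H_j(s),
\end{equation}
where $c_j$ is a constant and $H_j$ is harmonic at $s=0$ and vanishes for real $s$. Since $H_j=O(\im s)$ and $\im t=\im s/|s|^2$, we get $\phi(\infty_j)=c_j$. Moreover,
\[
r\,(U\partial_rV-V\partial_rU)=-2\phi(\infty_j)f(\alpha_j)\sin^2\theta+O(1/r).
\]
So the flux tends to $-\pi\sum_j\phi(\infty_j)f(\alpha_j)$.

By~\eqref{eq:div} and the divergence theorem, the integral of $\phi f''(a)\,d\zeta$ over the part of $X$ above $\Omega_\delta$ tends to $\sum_i\phi(0_i)f(\lambda_i)-\sum_j\phi(\infty_j)f(\alpha_j)$. For $\phi=1$ and $f(x)=x^2$, monotone convergence shows that $\zeta$ is finite. Dominated convergence then gives (i).

For (ii), by linearity suppose that every $\phi(\infty_j)$ is zero. The sum of $U^2$ over the sheets is subharmonic on $\UHP\setminus\Xi$. It tends to zero at every real point, and at $\infty$ by~\eqref{eq:infty}, and it is bounded. The maximum principle for bounded subharmonic functions allows finitely many exceptional boundary points. Hence the sum vanishes, and $\phi=0$.
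\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $c\in\R$. Replacing $A$ by $A+cB$ translates the coordinate $t$ by a real number. This leaves $b$ and $\zeta$ unchanged, replaces $a$ by $a+cb$, and replaces $\alpha_j$ by $\alpha_j+c\mu_j$. Lemma~\ref{lem:green}(i) for the new pair, with $\phi=1$, gives
\begin{equation}
\label{eq:ridge}
\tr f(A+cB)=\sum_{j=1}^df(\alpha_j+c\mu_j)+\int_Xf''(a+cb)\,d\zeta\qquad(f\in C^2(\R)).
\end{equation}
Take $f(x)=x^{n+m}$ and compare the coefficients of $c^m$. The result is~\eqref{eq:slice} for $F=x^ny^m$.
\end{proof}

We turn to Lemma~\ref{lem:tech}. Every real function on $\spec B$ is the restriction of a real polynomial, so fix such a polynomial $g$. For a probability measure $\nu$ on $\Iso$, define the bounded function
\begin{equation}
\label{eq:phi}
\phi_{g,\nu}(\xi):=\int\tr\bigl(D(\xi,A')g(B)\bigr)\,d\nu(A').
\end{equation}

\paragraph{Proof idea.} We want to apply Lemma~\ref{lem:green} to $\phi_{g,\nu}$. For a single $A'$, there is no reason for $(\im t)\tr(D\,g(B))$ to be harmonic. However, it is proportional to the rate at which the eigenvectors of $A'+tB$ grow under a certain volume-preserving isospectral flow (Claim~\ref{clm:flow}). Its Laplacian is therefore a time derivative, which has mean zero (Claim~\ref{clm:harmonic}). Claim~\ref{clm:boundary} identifies the values at $0$ and $\infty$.

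\medskip
Define the linear map $Z:\Herm^d\to\Herm^d$ by $Z(Y):=\frac{d}{dh}\,g(B+hY)\big|_{h=0}$. The \emph{$g$-flow} on $\Herm^d$ is given by
\begin{equation}
\label{eq:flow}
\frac{d}{d\tau}A'_\tau=\ii\,[Z(A'_\tau),A'_\tau],\qquad A'_0=A'.
\end{equation}

\begin{claim}
\label{clm:flow}
The $g$-flow exists for all time and preserves Lebesgue measure. Let $G(t,\tau)$ solve
\[
\partial_\tau G=MG,\qquad G(t,0)=I,\qquad\text{where }M:=\ii\bigl(t\,g(B)+Z(A'_\tau)\bigr).
\]
Then $G$ is entire in $t$, and $A'_\tau+tB=G\,(A'+tB)\,G^{-1}$. In particular, the flow preserves $\chi_{A'}$.
\end{claim}
\begin{proof}
The flow preserves $\|A'\|_F$, so it is global. In an eigenbasis of $B$, the map $Z$ multiplies each entry by a divided difference of $g$. Hence $Z$ is symmetric for the trace inner product on $\Herm^d$. For $Y\in\Herm^d$, the map $C_Y:=\ii[Y,\cdot\,]$ is antisymmetric. The derivative at $A'$ of the vector field in~\eqref{eq:flow} is $C_{Z(A')}-C_{A'}\circ Z$, and both terms have trace zero. So the field is divergence-free.

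Differentiating $[B+hY,g(B+hY)]=0$ at $h=0$ gives $[g(B),Y]+[Z(Y),B]=0$. Therefore
\[
[M,A'_\tau+tB]=\ii\,t\bigl([g(B),A'_\tau]+[Z(A'_\tau),B]\bigr)+\ii\,[Z(A'_\tau),A'_\tau]=\frac{d}{d\tau}(A'_\tau+tB).
\]
Thus $G^{-1}(A'_\tau+tB)G$ is constant in $\tau$. Finally, $G$ is entire in $t$ because $M$ is affine in $t$.
\end{proof}

\begin{claim}
\label{clm:harmonic}
If $\nu$ is a probability measure on $\Iso$ invariant under the $g$-flow, then $\phi_{g,\nu}$ is admissible.
\end{claim}
\begin{proof}
Work in a small coordinate disc of $X$, on which the root $\sigma$ has multiplicity $k$. For $A'\in\Iso$, a \emph{frame} is a locally defined holomorphic $d\times k$ matrix $\Psi(t)$ whose columns form a basis of the generalized $\sigma$-eigenspace of $A'+tB$. For any frame, $D=\frac1k\Psi(\Psi^*\Psi)^{-1}\Psi^*$. Put
\[
K(t,A'):=\Delta\log\det(\Psi^*\Psi).
\]
Changing the frame multiplies $\det(\Psi^*\Psi)$ by the squared modulus of a nonvanishing holomorphic function. So $K$ does not depend on the frame.

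The Riesz projection onto the eigenspace is an integral of the resolvent over a contour that can be chosen independently of $A'\in\Iso$. Applying it to a suitable fixed $d\times k$ matrix gives, near any point $(t,A')$, frames whose $t$-derivatives are jointly continuous in $(t,A')$. Hence $K$, $D$, and all $t$-derivatives of $D$ are jointly continuous. Since $\Iso$ is compact, we may differentiate under the integrals below.

If $\Psi$ is a frame for $A'$, then $\Psi_\tau:=G(t,\tau)\Psi$ is a frame for $A'_\tau$, by Claim~\ref{clm:flow}. Since $M+M^*=-2(\im t)\,g(B)$,
\begin{align*}
\partial_\tau\log\det(\Psi_\tau^*\Psi_\tau)
&=\tr\bigl((\Psi_\tau^*\Psi_\tau)^{-1}\Psi_\tau^*(M+M^*)\Psi_\tau\bigr)\\
&=-2k\,(\im t)\tr\bigl(D(\xi,A'_\tau)g(B)\bigr).
\end{align*}
Integrate over $\tau\in[0,1]$ and apply $\Delta$:
\[
K(t,A'_1)-K(t,A')=-2k\int_0^1\Delta\Bigl((\im t)\tr\bigl(D(\xi,A'_\tau)g(B)\bigr)\Bigr)\,d\tau.
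\]
Now integrate with respect to $\nu$. By invariance, the left side becomes $0$ and the right side becomes $-2k\,\Delta\bigl((\im t)\phi_{g,\nu}\bigr)$.
\end{proof}

\begin{claim}
\label{clm:boundary}
For every probability measure $\nu$ on $\Iso$ and every $f:\R\to\R$,
\[
\phi_{g,\nu}(\infty_j)=g(\mu_j),\qquad\sum_{i=1}^d\phi_{g,\nu}(0_i)f(\lambda_i)=\int\tr\bigl(f(A')g(B)\bigr)\,d\nu(A').
\]
\end{claim}
\begin{proof}
Fix $A'\in\Iso$ and apply (P2) to $A'+tB$ at $t=0$. The branches $\sigma_k$ do not depend on $A'$. Along $\sigma_k$, the orthogonal projection onto the range of $R_k(t)$ tends to $R_k(0)$. Since $A'=\sum_k\sigma_k(0)R_k(0)$, and the branch $\sigma_k$ is counted $\operatorname{rank}R_k$ times,
\[
\sum_{i=1}^df(\lambda_i)\,D(0_i,A')=f(A').
\]
The same argument for $B-sA'$ at $s=0$ shows that $D(\infty_j,A')$ exists and is supported in the $\mu_j$-eigenspace of $B$. Take traces against $g(B)$ and use dominated convergence in~\eqref{eq:phi}.
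\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}]
The measures $\nu_\varepsilon$ with $\varepsilon\le1$ have a common compact support. Let $\nu$ be any weak limit of them along a sequence $\varepsilon\to0$. It is a probability measure on $\Iso$. By Claim~\ref{clm:flow}, each $\nu_\varepsilon$ is invariant under the $g$-flow for every polynomial $g$, and hence so is $\nu$.

By Claims~\ref{clm:harmonic} and~\ref{clm:boundary}, $\phi_{g,\nu}$ is admissible and has the values $g(\mu_j)$ at infinity. By Lemma~\ref{lem:green}(ii) it does not depend on $\nu$; call it $\phi_g$. Claim~\ref{clm:boundary} now shows that all weak limits give $\tr(f(A')g(B))$ the same integral. So the isospectral mean exists, and by Lemma~\ref{lem:green}(i),
\begin{equation}
\label{eq:meanphi}
\mean{\tr\bigl(f(A')g(B)\bigr)}=\sum_{i=1}^d\phi_g(0_i)f(\lambda_i)=\sum_{j=1}^df(\alpha_j)g(\mu_j)+\int_Xf''(a)\,\phi_g\,d\zeta.
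\end{equation}
Let $q_\mu$ be $\phi_g$ for $g$ the indicator of $\mu$ on $\spec B$. Formula~\eqref{eq:phi} gives $q_\mu\ge0$, $\sum_\mu q_\mu=1$, and $\phi_g=\sum_\mu q_\mu\,g(\mu)$. Taking $g(y)=y$ and using~\eqref{eq:ab} gives $\sum_\mu\mu\,q_\mu=b$.
\end{proof}

\section{Extension}
\label{sec:extension}

We now identify the isospectral mean with an explicit classical model and pass from monomials to general functions of two variables.

Let $t_\tau:=\beta_\tau+\ii\,|\gamma_\tau|$, where $\beta$ and $\gamma$ are independent standard Brownian motions in $\R$ and $\R^3$, both started at the origin. This is the \emph{Brownian excursion} from $0$ to $\infty$ in $\UHP$; see~\cite[Chapter~5]{Lawler}. Almost surely it lies in $\UHP$ for all $\tau>0$ and tends to infinity. It also avoids $\Xi$ for $\tau>0$, because inside $\UHP$ its law is locally absolutely continuous with respect to planar Brownian motion.

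Continue the eigenvalues of $A+tB$ along this path. Sheet $i$ at $0$ is carried to some sheet $\pi(i)$ at $\infty$; identical sheets are matched in increasing order. The eigenvalue that starts at $\lambda_i$ thus satisfies $\sigma/t\to\mu_{\pi(i)}$. We call the random permutation $\pi$ the \emph{Brownian matching} of $A$ and $B$. Its law depends only on $\chi_A$.

Formula~\eqref{eq:slice} extends $\Weyl$ continuously from polynomials to all $F\in C^2(\R^2)$. By~\eqref{eq:ridge} and rescaling, the extension satisfies
\begin{equation}
\label{eq:weylridge}
\Weyl[f(ux+vy)]=\tr f(uA+vB)\qquad(f\in C^2(\R),\ u,v\in\R).
\end{equation}
(The case $u=0$ is immediate from~\eqref{eq:slice}.)

\begin{theorem}[Comparison with the Brownian matching]
\label{thm:general}
Let $A,B\in\Herm^d$, and let $\pi$ be their Brownian matching.
\begin{enumerate}[label=(\roman*)]
\item For all $f\in C^2(\R)$ and $g:\spec B\to\R$,
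\[
\mean{\tr\bigl(f(A')g(B)\bigr)}=\E\sum_{i=1}^df(\lambda_i)\,g(\mu_{\pi(i)}).
\]
\item If $F\in C^2(\R^2)$ and $F_{xx}$ is convex in $y$ on $\Rect$, then
\begin{equation}
\label{eq:general}
\Weyl[F]\le\E\sum_{i=1}^dF(\lambda_i,\mu_{\pi(i)}).
\end{equation}
\item There is a positive measure $\rho$ on $\Rect$, of total mass $\frac1{24}\mean{\|[A',B]\|_F^2}$, such that for all $F\in C^4(\R^2)$,
\begin{equation}
\label{eq:rho}
\E\sum_{i=1}^dF(\lambda_i,\mu_{\pi(i)})-\Weyl[F]=\int_\Rect F_{xxyy}\,d\rho.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In $\UHP$, the generator of the excursion is
\[
\phi\longmapsto\frac12\Delta\phi+\frac1{\im t}\,\frac{\partial\phi}{\partial(\im t)}=\frac{\Delta\bigl((\im t)\phi\bigr)}{2\im t}.
\]
Lift the path to $X$, starting on sheet $i$. By It\^o's formula, the admissible function $\phi_g$ evaluated along the lift is a bounded martingale for $\tau\in(0,\infty)$. It tends to $\phi_g(0_i)$ as $\tau\to0$, and to $\phi_g(\infty_{\pi(i)})=g(\mu_{\pi(i)})$ as $\tau\to\infty$. Hence $\phi_g(0_i)=\E\,g(\mu_{\pi(i)})$, and (i) follows from the first equality in~\eqref{eq:meanphi}.

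For each $\mu\in\spec B$, apply (i) and~\eqref{eq:tech} with $f=F(\cdot,\mu)$ and $g$ the indicator of $\mu$. Sum over $\mu$ and subtract~\eqref{eq:slice}:
\begin{equation}
\label{eq:gap}
\E\sum_{i=1}^dF(\lambda_i,\mu_{\pi(i)})-\Weyl[F]=\int_X\Bigl(\sum_\mu q_\mu\,F_{xx}(a,\mu)-F_{xx}(a,b)\Bigr)d\zeta.
\end{equation}
Jensen's inequality gives (ii).

For (iii), let $w$ range over $L:=[\min\mu_j,\max\mu_j]$, and put
\[
\kappa(\xi,w):=\sum_\mu q_\mu(\xi)\,(\mu-w)_+-\bigl(b(\xi)-w\bigr)_+,
\]
where $z_+=\max(z,0)$. The function $\kappa$ is bounded, and it is nonnegative by Jensen's inequality. Every $h\in C^2(L)$ is an affine function plus $y\mapsto\int_L(y-w)_+h''(w)\,dw$. Therefore
\[
\sum_\mu q_\mu\,h(\mu)-h(b)=\int_L\kappa(\xi,w)\,h''(w)\,dw.
\]
Let $\rho$ be the image of $\kappa(\xi,w)\,d\zeta(\xi)\,dw$ under $(\xi,w)\mapsto(a(\xi),w)$. Taking $h=F_{xx}(a,\cdot)$ turns~\eqref{eq:gap} into~\eqref{eq:rho}.

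To find the mass, take $F=x^2y^2$, so that $F_{xxyy}=4$. For every $A'\in\Iso$,
\[
\tr(A'^{\,2}B^2)-\Weyl[x^2y^2]=\tfrac13\tr(A'^{\,2}B^2-A'BA'B)=\tfrac16\|[A',B]\|_F^2.
\]
Taking isospectral means gives $4\rho(\Rect)=\frac16\mean{\|[A',B]\|_F^2}$.
\end{proof}

By~\eqref{eq:weylridge}, part (ii) gives $\tr f(uA+vB)\le\E\sum_if(u\lambda_i+v\mu_{\pi(i)})$ for all real $u,v$ and all $f\in C^2(\R)$ with $f''$ convex. This special case is the isospectral mean of the inequality in~\cite{KumarMeka}.

\section{Applications}
\label{sec:applications}

We give four consequences. The first and the last have statements in which neither the isospectral mean nor the matching appears.

\subsection{A Rearrangement Principle for Weyl Traces}

For a commuting pair, $\Weyl[F]$ is the sum of $F$ over a matching of the two spectra. It is natural to ask when commuting pairs maximize $\Weyl[F]$ among all pairs with the same two spectra. If the answer is required to be unaffected by adding a multiple of $\Weyl[xy]=\tr(AB)$, there is an exact criterion.

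\begin{corollary}[Rearrangement principle]
\label{cor:rearr}
For $F\in C^4(\R^2)$, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $F_{xxyy}\ge0$ on $\R^2$.
\item For every $d$, all $A,B\in\Herm^d$, and every $c\in\R$,
\[
\Weyl[F]+c\tr(AB)\le\max_{\varpi}\sum_{i=1}^d\bigl(F(\lambda_i,\mu_{\varpi(i)})+c\,\lambda_i\mu_{\varpi(i)}\bigr),
\]
where $\varpi$ runs over the permutations of $\{1,\dots,d\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (i) holds, apply~\eqref{eq:general} to $F+cxy$ and bound the expectation by the maximum.

Conversely, assume (ii). Fix $(x_0,y_0)\in\R^2$ and $\delta>0$, and take
\[
A=\begin{pmatrix}x_0&\delta\\ \delta&x_0\end{pmatrix},\qquad
B=\begin{pmatrix}y_0+\delta&0\\0&y_0-\delta\end{pmatrix}.
\]
The traces of $A'$, $A'^{\,2}$ and $A'B$ are constant on $\Iso$. So every $A'\in\Iso$ has off-diagonal entries of modulus $\delta$, and $\rho$ has positive mass. The two permutations give different values of $\sum_i\lambda_i\mu_{\varpi(i)}$, so we can choose $c$ for which the two sums in (ii) are equal. The maximum is then also the expectation under the Brownian matching, and~\eqref{eq:rho} gives $\int F_{xxyy}\,d\rho\ge0$. Thus $F_{xxyy}\ge0$ at some point of the square $\Rect$ of side $2\delta$ centered at $(x_0,y_0)$. Let $\delta\to0$.
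\end{proof}

The same argument gives a positivity test. If $F_{xxyy}\le0$ on $\Rect$ and $F(\lambda_i,\mu_j)\ge0$ for all $i,j$, then $\Weyl[F]\ge0$, whatever the sign of $F$ between these points.

\subsection{The Golden--Thompson Gap and the BMV Measure}

Stahl's theorem states that $\tr e^{A+vB}=\int e^{vy}\,d\Lambda(y)$ for a positive measure $\Lambda$, the \emph{BMV measure}. By~\eqref{eq:ridge}, it is given by
\begin{equation}
\label{eq:bmv}
\int g\,d\Lambda=\sum_{j=1}^de^{\alpha_j}g(\mu_j)+\int_Xe^{a}g(b)\,d\zeta.
\end{equation}
The Golden--Thompson inequality says that $\int g\,d\Lambda\le\tr(e^Ag(B))$ when $g$ is an exponential. In isospectral mean, it holds for every convex $g$, and its gap has a BMV-type representation of its own.

\begin{corollary}
\label{cor:gt}
Let $A,B\in\Herm^d$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every convex $g:\R\to\R$, we have $\int g\,d\Lambda\le\mean{\tr\bigl(e^{A'}g(B)\bigr)}$.
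\item For all $u,v\in\R$,
\[
\mean{\tr\bigl(e^{uA'}e^{vB}\bigr)}-\tr e^{uA+vB}=u^2v^2\int_\Rect e^{ux+vy}\,d\rho(x,y).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), compare~\eqref{eq:bmv} with~\eqref{eq:tech} for $f=\exp$ and use Jensen's inequality. For (ii), take $F=e^{ux+vy}$ in~\eqref{eq:rho}, and use~\eqref{eq:weylridge} and Theorem~\ref{thm:general}(i).
\end{proof}

Without the mean, no positive measure on $\Rect$ can satisfy (ii) in general. For $A,B\in\Herm^d_+$, all Taylor coefficients of the right side are nonnegative, while the coefficient of $u^5v^5$ in the unaveraged gap is negative in the examples of~\cite{ChaLee}.

\subsection{Time Averages Along an Euler Top}

The isospectral mean can also be computed along a single trajectory. No genericity or ergodicity assumption is needed.

\begin{corollary}
\label{cor:time}
Let $A,B\in\Herm^d$ and $n,m\ge1$, and let $A_\tau$ solve
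\[
\frac{d}{d\tau}A_\tau=\ii\Bigl[\,\sum_{\ell=0}^{m-1}B^\ell A_\tau B^{m-1-\ell},\,A_\tau\Bigr],\qquad A_0=A.
\]
Then $\tr S_{n,m}(A_\tau,B)$ is constant in $\tau$, and
\[
\lim_{T\to\infty}\frac1T\int_0^T\tr(A_\tau^nB^m)\,d\tau=\mean{\tr(A'^{\,n}B^m)}.
\]
In particular, for $A,B\in\Herm^d_+$, the upper bound of the refined BMV conjecture holds in time average along this trajectory.
\end{corollary}
\begin{proof}
This is the $g$-flow for $g(y)=y^m$, so the trajectory stays in $\Iso$. Let $\nu$ be a weak limit of its normalized occupation measures on $[0,T]$ along a sequence $T\to\infty$. Then $\nu$ is a probability measure on $\Iso$, invariant under the $g$-flow. Claims~\ref{clm:harmonic} and~\ref{clm:boundary} and Lemma~\ref{lem:green}(ii) give $\phi_{g,\nu}=\phi_g$. By Claim~\ref{clm:boundary} and~\eqref{eq:meanphi}, the integral of $\tr(A'^{\,n}B^m)$ against every such $\nu$ equals the isospectral mean.
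\end{proof}

\subsection{Freely Independent Variables}
\label{sec:free}

Finally, we recover the comparison measure of~\cite[Theorem~1.4]{HeinavaaraCCM}. That paper also proves that the measure is absolutely continuous, which we do not reprove.

\begin{corollary}[Hein\"avaara]
\label{cor:free}
Let $\mathsf a,\mathsf b$ be bounded self-adjoint elements that are freely independent with respect to a tracial state $\omega$. There is a finite positive measure $\rho_{\mathrm{free}}$ on the product of the convex hulls of their spectra such that, for all $n,m\ge2$,
\[
\omega(\mathsf a^n)\,\omega(\mathsf b^m)-\binom{n+m}{n}^{-1}\omega\bigl(S_{n,m}(\mathsf a,\mathsf b)\bigr)=\int(x^ny^m)_{xxyy}\,d\rho_{\mathrm{free}}.
\]
\end{corollary}
\begin{proof}
First fix $A,B\in\Herm^d$ and let $Q$ be a Haar-distributed unitary matrix. We claim that the law of $QAQ^*$ is invariant under every $g$-flow. Take normalized Lebesgue measure on the Hermitian matrices whose characteristic polynomial has all coefficients within $\varepsilon$ of those of $A$. It is invariant under unitary conjugation, and under the flows by Claim~\ref{clm:flow}. Any weak limit as $\varepsilon\to0$ is a conjugation-invariant probability measure on the orbit of $A$, hence the law of $QAQ^*$. This proves the claim.

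Apply Corollary~\ref{cor:time} to $(QAQ^*,B)$ and take expectations. By invariance and dominated convergence, the expected isospectral mean of $\tr(A'^{\,n}B^m)$ is
\[
\E_Q\tr(QA^nQ^*B^m)=\frac1d\tr(A^n)\tr(B^m).
\]
Let $\rho_Q$ be the measure of Theorem~\ref{thm:general}(iii) for this pair. Its moments are measurable in $Q$, by~\eqref{eq:rho} and Corollary~\ref{cor:time}. Hence $\rho_d:=\frac1d\E_Q\,\rho_Q$ is a well-defined positive measure on $\Rect$. Its mass is at most $\frac16\|A\|_{\mathrm{op}}^2\|B\|_{\mathrm{op}}^2$, and
\[
\frac{\tr(A^n)}d\cdot\frac{\tr(B^m)}d-\binom{n+m}{n}^{-1}\E_Q\,\frac{\tr S_{n,m}(QAQ^*,B)}d=\int(x^ny^m)_{xxyy}\,d\rho_d.
\]

Now let $d\to\infty$. Choose $A$ and $B$ with eigenvalues in the spectra of $\mathsf a$ and $\mathsf b$, and with empirical distributions converging to their laws. By asymptotic freeness~\cite{Voiculescu}, the expected normalized trace of each word in $QAQ^*$ and $B$ tends to the value of $\omega$ on the same word in $\mathsf a$ and $\mathsf b$. Any weak subsequential limit of $\rho_d$ is the required measure.
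\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
R.~F.~V. Anderson.
The Weyl functional calculus.
\emph{J. Funct. Anal.} 4 (1969), 240--267.

\bibitem{BMV}
D.~Bessis, P.~Moussa, and M.~Villani.
Monotonic converging variational approximations to the functional integrals in quantum statistical mechanics.
\emph{J. Math. Phys.} 16 (1975), 2318--2325.

\bibitem{ChaLee}
H.~Cha and J.~Lee.
One-parameter counterexamples to the refined Bessis--Moussa--Villani conjecture.
arXiv:2603.19927, 2026.

\bibitem{Dinh}
T.~H. Dinh.
On the failure of the upper bound in the refined BMV conjecture and a pinching correction.
arXiv:2605.17782, 2026.

\bibitem{DLV}
T.~H. Dinh, C.~T. Le, and T.~D. Vuong.
Positive planar measures for spectral pinching and the corrected BMV conjecture.
arXiv:2610.31851, 2026.

\bibitem{Eremenko}
A.~Eremenko.
Herbert Stahl's proof of the BMV conjecture.
\emph{Sb. Math.} 206 (2015), 87--92.

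\bibitem{Fay}
J.~D. Fay.
\emph{Theta Functions on Riemann Surfaces}.
Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem{Hagele}
D.~H\"agele.
Refinement of the Bessis--Moussa--Villani conjecture.
Problem~40, Open Quantum Problems, IQOQI Vienna.

\bibitem{HeinavaaraTJSM}
O.~Hein\"avaara.
Tracial joint spectral measures.
\emph{Invent. Math.} 239 (2025), 505--526.

\bibitem{HeinavaaraCCM}
O.~Hein\"avaara.
Convolution comparison measures.
arXiv:2602.10373, 2026.

\bibitem{JohnsonMoser}
R.~Johnson and J.~Moser.
The rotation number for almost periodic potentials.
\emph{Comm. Math. Phys.} 84 (1982), 403--438.

\bibitem{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}.
Second edition, Springer, 1976.

\bibitem{KumarMeka}
R.~Kumar and R.~Meka.
A non-commutative binomial theorem, extensions, and applications.
arXiv preprint, November 2026.

\bibitem{Lawler}
G.~F. Lawler.
\emph{Conformally Invariant Processes in the Plane}.
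American Mathematical Society, 2005.

\bibitem{LiebSeiringer}
E.~H. Lieb and R.~Seiringer.
Equivalent forms of the Bessis--Moussa--Villani conjecture.
\emph{J. Stat. Phys.} 115 (2004), 185--190.

\bibitem{Manakov}
S.~V. Manakov.
Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body.
\emph{Funct. Anal. Appl.} 10 (1976), 328--329.

\bibitem{MF}
A.~S. Mishchenko and A.~T. Fomenko.
Euler equations on finite-dimensional Lie groups.
\emph{Math. USSR-Izv.} 12 (1978), 371--389.

\bibitem{Stahl}
H.~R. Stahl.
Proof of the BMV conjecture.
\emph{Acta Math.} 211 (2013), 255--290.

\bibitem{Voiculescu}
D.~Voiculescu.
Limit laws for random matrices and free products.
\emph{Invent. Math.} 104 (1991), 201--220.

\end{thebibliography}

\end{document}
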